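\documentclass[11pt,a4paper]{article}
\usepackage{microtype}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Bounded embeddings of graphs by merging lowest vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding in the plane of a graph $G=(V,E)$ with labels $\gamma:V\rightarrow\mathbb{N}$ is \emph{$x$-bounded} if its edges are $x$-monotone and every vertex lies to the left of all vertices with a bigger label. Fulek characterized the isotopy classes that contain such an embedding by the vanishing of certain algebraic intersection numbers.

We give a short self-contained proof of his theorem by a single induction on the number of vertices. In each step we merge two vertices with the smallest label. If no two of them are adjacent, we merge along a piece of a facial walk whose biggest label is as small as possible.
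\end{abstract}

\section{Introduction}

Many variants of planarity prescribe roughly where the vertices of a graph are to be drawn. In level planarity~\cite{JLM98} they are assigned to parallel lines, and in c-planarity~\cite{FCE95,FT22} to a laminar family of discs. We are concerned with the variant in which they are assigned to parallel strips. It was introduced as strip planarity by Angelini, Da Lozzo, Di Battista and Frati~\cite{ADDF17}, and studied by Fulek~\cite{F14,F16}, whose terminology we use.

Let $G=(V,E)$ be a connected planar graph, in which we allow multi-edges but no loops, and let $\gamma:V\rightarrow\mathbb{N}$. We call $\gamma(v)$ the \emph{label} of $v$. We extend $\gamma$ linearly to edges, so that $\gamma(uv)$ is the closed real interval with ends $\gamma(u)$ and $\gamma(v)$. Write $x(.)$ for the first coordinate. A drawing of $G$ is \emph{$x$-bounded} if for all vertices $u,v$ and all edges $e$,
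\begin{enumerate}[(i)]
\item $\gamma(u)<\gamma(v)$ implies $x(u)<x(v)$; and
\item $x(v)\in x(e)$ implies $\gamma(v)\in\gamma(e)$.
\end{enumerate}
An \emph{$x$-bounded embedding} is a crossing-free $x$-bounded drawing whose edges are \emph{$x$-monotone}, that is, $x$ is injective on each of them. For $x$-monotone edges (ii) follows from (i).

\subsection{Results}

Fix an isotopy class $\mathcal{E}$ of embeddings of $G$ in the plane. The \emph{chains} of dimension $0$, $1$ and $2$ are the sums over $\mathbb{Z}_2$ of vertices, edges and inner faces, respectively. The boundary operator is denoted by $\partial$, and a chain of dimension $0$ has empty boundary. We call a pair of chains $C_1,C_2$ \emph{admissible} if their dimensions add up to two, their supports are orientable manifolds of these dimensions, and
\[
\gamma(C_1)\cap\gamma(\partial C_2)=\emptyset=\gamma(\partial C_1)\cap\gamma(C_2).
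\]
Let $i_\mathcal{E}(C_1,C_2)$ be the algebraic intersection number of the supports. We give a new proof of the main result of~\cite{F16}.

\begin{theorem}[{Fulek~\cite[Theorem 1.2]{F16}}]
\label{thm:main}
There is an $x$-bounded embedding in $\mathcal{E}$ if and only if $i_\mathcal{E}(C_1,C_2)=0$ for every admissible pair $C_1,C_2$. The same is true if we consider only pairs whose supports are balls.
\end{theorem}

We know of two earlier proofs, both due to Fulek. The first~\cite{F14} augments the graph and then combines Euler's formula, Hall's theorem and the characterization of upward embeddings by Bertolazzi et al.~\cite{BBLM94}. The second~\cite{F16} is much shorter, and adapts the derivative of Minc~\cite{M97} and M.~Skopenkov~\cite{S03}; see also~\cite{F16b}. It is a double induction whose main step relabels the whole graph. The step is undone by applying a theorem on graphs with two clusters~\cite{FKMP15} to every pair of consecutive labels and gluing the resulting embeddings. The $x$-monotonicity of edges is the subject of a separate lemma~\cite[Lemma 1.1]{F16}, which rests on the Hanani--Tutte theorem of~\cite{F14} and on Tutte's barycentric embeddings.

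Our proof uses none of these tools, and needs only basic topology of the plane. It removes one vertex at a time, by merging two vertices with the smallest label. A merge is undone by splitting a vertex inside a small disc, which keeps the edges $x$-monotone. The combinatorial form of the theorem~\cite[Theorem 3.1]{F16} and the lemma on monotone edges come out as corollaries in Section~\ref{sec:cor}.

Several ingredients are borrowed. The two obstructions in Section~\ref{sec:necessary} are Fulek's, up to a small change that spares us subdividing edges. Contracting an edge whose ends have equal labels, and recovering it by a vertex split, is a step in both~\cite{ADDF17} and~\cite{F16}. Inserting edges into faces in order to get rid of sources or sinks is standard in upward and level planarity; see, e.g.,~\cite{BBLM94,BR23}. What we believe to be new is the rule for choosing the inserted edge, justified by Lemmas~\ref{lemma:link} and~\ref{lemma:reduce}, which allows contractions to carry the whole induction.

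\section{Preliminaries}

\subsection{Notation}

\paragraph{Plane graphs.}
A \emph{plane graph} is a graph together with an embedding in the plane. As usual, edges are polygonal arcs. Two parallel edges form a cycle. The \emph{rotation} at a vertex is the counter-clockwise cyclic order of the edges at it. For a subgraph or a walk $H$, we write $\min(H)$ and $\max(H)$ for the smallest and the biggest label on $H$. Besides the Jordan curve theorem we use the following standard facts; see~\cite{MT01} for background.
\begin{itemize}
\item[(F1)] The rotations and the outer face determine an embedding of a connected graph up to isotopy.
\item[(F2)] A point in an inner face of a plane graph lies in the interior of some cycle of that graph.
\item[(F3)] An arc drawn through a face of a connected plane graph, between two of its vertices, cuts the face into two faces and its facial walk into two parts. Each new face is bounded by the arc and one of the parts.
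\end{itemize}

\paragraph{Algebraic intersection number.}
To compute $i_\mathcal{E}(C_1,C_2)$ we orient the two supports, perturb them slightly into general position, and count their common points with signs. The result is invariant under deformations during which neither support meets the boundary of the other. In particular, for an admissible pair it can be computed in any embedding from $\mathcal{E}$.

\subsection{Necessary conditions}
\label{sec:necessary}

\begin{observation}
\label{obs:necessary}
If some embedding in $\mathcal{E}$ satisfies {\rm (ii)}, then $i_\mathcal{E}(C_1,C_2)=0$ for every admissible pair.
\end{observation}

\begin{proof}
In this embedding, translate the support of $C_2$ vertically until it is disjoint from the support of $C_1$. Suppose that at some moment one support meets the boundary of the other. Then $x(v)\in x(e)$ for a vertex $v$ and an edge $e$, one of which belongs to one of the chains and the other to the boundary of the other chain. By (ii) we have $\gamma(v)\in\gamma(e)$, contrary to admissibility. Hence the intersection number does not change during the translation, and at the end it is zero.
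\end{proof}

\paragraph{Obstructions.}
A vertex $w$ of a labeled plane graph is \emph{trapped} if it lies in the interior of a cycle $C$ with $\gamma(w)<\min(C)$ or $\gamma(w)>\max(C)$. A pair of paths $(P,Q)$ is \emph{infeasible} if
\begin{itemize}
\item both ends of $P$ have labels smaller than $\min(Q)$, and both ends of $Q$ have labels bigger than $\max(P)$; and
\item $P\cap Q$ is a path, possibly a single vertex, which $Q$ enters from one side of $P$ and leaves to the other side.
\end{itemize}
By the first condition no end of either path lies on the other, so the second one makes sense. A labeled plane graph, or its isotopy class, is \emph{unobstructed} if it has no trapped vertex and no infeasible pair.

\begin{observation}
\label{obs:obstructions}
If $i_\mathcal{E}(C_1,C_2)=0$ for every admissible pair of balls, then $\mathcal{E}$ is unobstructed.
\end{observation}

\begin{proof}
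An infeasible pair is an admissible pair of balls with intersection number $\pm1$. So is the pair formed by a vertex trapped in a cycle $C$ and the sum of the faces inside $C$.
\end{proof}

\section{Characterization by obstructions}
\label{sec:char}

In this section we show that there are no further obstructions.

\begin{theorem}
\label{thm:char}
Every unobstructed isotopy class contains an $x$-bounded embedding.
\end{theorem}

Observation~\ref{obs:necessary}, Observation~\ref{obs:obstructions} and Theorem~\ref{thm:char} form a cycle of implications, which proves both assertions of Theorem~\ref{thm:main}.

From now on $G$ is a connected plane graph. A vertex with the label $\min(G)$ is \emph{lowest}, and $L$ denotes the set of lowest vertices. A \emph{link} is a walk that joins two distinct lowest vertices and has no lowest inner vertex. A link is \emph{facial} if it is a sub-walk of a facial walk. The key to the proof is that a lowest possible link can be found on the boundary of a face.

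\begin{lemma}
\label{lemma:link}
Suppose that $G$ is unobstructed and $L$ is an independent set. For every path $P$ that is a link there exists a facial link $W$ with $\max(W)\le\max(P)$.
\end{lemma}

\begin{proof}
Let $K$ be the component of $G-L$ that contains the inner vertices of $P$. Form a connected plane graph $H$ by adding to $K$ the initial half of every edge from $K$ to $L$. Each half ends in a new vertex of degree one, its \emph{tip}, which \emph{points to} the lowest end of the edge. No lowest vertex is trapped, so by (F2) all of $L$ lies in the outer face of $K$. Thus the outer facial walk of $H$ visits every tip, and does so exactly once. Between consecutive tips it follows a facial walk of $G$, since the vertices of $K$ have the same rotations in $H$ as in $G$.

The two tips on $P$ cut the outer facial walk of $H$ into two parts. These two tips point to distinct vertices. Hence each part contains two consecutive tips that point to distinct vertices, and so yields a facial link. Let $W_1$ and $W_2$ be the links obtained from the two parts. We claim that one of them is as required.

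Otherwise, each $W_i$ has a vertex $a_i$ with $\gamma(a_i)>\max(P)$. This vertex lies in $K$ and not on $P$. Join the two tips on $P$ by an arc through the outer face of $H$. Together with the portion of $P$ between these tips, the arc forms a simple closed curve $J$. The two faces created by the arc lie on opposite sides of $J$, and therefore, by (F3), so do $a_1$ and $a_2$. A path from $a_1$ to $a_2$ in $K$ must then meet $P$. Replace its portion between its first and last vertex on $P$ by the sub-path of $P$ between these vertices. The resulting path $Q$ lies in $K$, meets $P$ in a path, and passes from one side of $P$ to the other. The ends of $P$ are lowest while no vertex of $Q$ is, so $(P,Q)$ is infeasible, a contradiction.
\end{proof}

To \emph{add an edge along} a facial link $W$ means to join the ends of $W$ by a new edge that follows $W$ closely inside its face. The new edge cuts off from the face a thin strip along $W$. The choice of $W$ matters. For example, a star with center labeled $2$ and leaves labeled $1,1,3$ has two facial links, and an edge along the longer one traps a leaf.

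\begin{lemma}
\label{lemma:reduce}
Let $G$ be unobstructed.
\begin{enumerate}[(a)]
\item Suppose that $L$ is independent and $|L|\ge2$. Then $G$ has a facial link. If $e$ is added along a facial link $W$ for which $\max(W)$ is smallest, then $G+e$ is unobstructed.
\item Let $e$ be an edge of $G$ that joins two lowest vertices and has no parallel edge. Then the contraction $G/e$, in which the new vertex is again lowest, is unobstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), every path between two distinct lowest vertices contains a link. So by Lemma~\ref{lemma:link} a facial link exists, and
\begin{equation}
\label{eqn:minimax}
\max(W)\le\max(P)\quad\text{for every path $P$ in $G$ between two distinct lowest vertices.}
\end{equation}

Suppose that $G+e$ or $G/e$ has an infeasible pair $(P,Q)$. The path $Q$ has no lowest vertex. On each side of $P\cap Q$ we cut $P$ at the nearest lowest vertex, if there is one. The pair remains infeasible, and now only the ends of $P$ can be lowest. Hence its edges form an infeasible pair in $G$, a contradiction.

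It remains to exclude trapped vertices. In (b), a cycle of $G/e$ becomes a cycle of $G$ with the same set of labels once we insert $e$ where necessary. A vertex trapped in the former gives a vertex trapped in the latter.

In (a), suppose that $w$ is trapped in a cycle $C$ of $G+e$. Then $C$ contains $e$, whose ends are lowest, and so $\gamma(w)>\max(C)$. By~(\ref{eqn:minimax}) applied to $C-e$, the label of $w$ exceeds every label in the subgraph $H=(C-e)\cup W$ of $G$. Slide $e$ onto $W$ across the thin strip between them. We do not pass over $w$, so $C$ turns into a closed walk in $H$ that still winds around $w$. Hence $w$ lies in an inner face of $H$, and by (F2) it is trapped in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Some lowest vertex $s$ is incident to the outer face. Otherwise, by (F2), a lowest vertex would be trapped in a cycle of the boundary of that face. Draw a curve $\rho$ from $s$ to infinity through the outer face. We do not regard $\rho$ as a part of $G$, but we include it in the rotation at $s$. We prove the following statement by induction on $|V|$.
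\begin{quote}
$(*)$ For all such $G$, $s$ and $\rho$ there is an $x$-bounded embedding of $G$ in which $s$ is strictly to the left of all other vertices, and in which all rotations are as given when $\rho$ is drawn as the horizontal ray from $s$ to the left.
\end{quote}
The position of $\rho$ in the rotation at $s$ determines the outer face, so by (F1) this implies the theorem. If $|V|=1$ there is nothing to prove. Let $|V|\ge2$.

\medskip\noindent{\bf Finding an edge to contract.}
If $s$ is the only lowest vertex, we raise its label to the next smallest label in $G$. This creates no new strict inequality between labels, and hence no obstruction. The inequalities that are lost will be respected anyway, because $(*)$ puts $s$ leftmost. So we may assume that $|L|\ge2$.

If $L$ is independent, we add an edge by Lemma~\ref{lemma:reduce}(a), and erase it at the end. The new edge can be drawn without crossing $\rho$, since $s$ is not an inner vertex of a link. So we may assume that some two lowest vertices are adjacent.

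Say that two adjacent vertices \emph{enclose} $w$ if $w$ is in the interior of a cycle formed by two edges between them. Choose adjacent $u,v\in L$ that enclose the fewest vertices. Then they enclose none. Indeed, suppose that a cycle formed by two $uv$-edges has a vertex $w$ in its interior. All vertices in its interior are lowest, as they are not trapped. Thus $w$ and any of its neighbors form an adjacent pair in $L$. This pair encloses only vertices enclosed by $u$ and $v$, and does not enclose $w$, contrary to our choice.

It follows that the $uv$-edges lie side by side, with consecutive ones bounding inner faces. We delete all of them but one, $e$, which creates no obstruction. We contract $e$ to a vertex $z$, which takes the role of $s$ if $s\in\{u,v\}$. By Lemma~\ref{lemma:reduce}(b) and the induction hypothesis, the resulting graph has an embedding as in $(*)$.

\medskip\noindent{\bf Splitting the vertex.}
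In this embedding take a disc centered at $z$, so small that it meets the drawing only in radii. The edges inherited from $u$ and those inherited from $v$ form two intervals in the rotation at $z$, where $\rho$ counts as an edge at $s$. Cut the disc along two unused radii into sectors $S_u$ and $S_v$ containing the respective intervals. For an empty interval take a thin sector at the former position of $e$ in the rotation. If $s\notin\{u,v\}$, we name $u$ and $v$ so that $S_v$ is convex. Otherwise we name them so that $u=s$. In that case all edges at $z$ go to the right and $\rho$ starts in $S_u$. We can therefore choose $S_v\setminus\{z\}$ to lie strictly to the right of $z$, and $S_v$ is again convex.

Put $u$ at $z$, and put $v$ at an interior point of $S_v$ with $x(v)\ne x(z)$. Replace each used radius in $S_v$ by the segment from $v$ to its outer end, and draw $e$ as the segment $uv$. By convexity this creates no crossing and restores the rotations at $u$ and $v$. No used radius is vertical, so if $v$ is close enough to $z$ then all edges are $x$-monotone. Moreover, every strict inequality between $x(z)$ and the $x$-coordinate of another vertex then holds for $x(v)$ as well. As $\gamma(u)=\gamma(v)$, condition (i) is satisfied, and $s$ is still strictly leftmost. Finally, we draw the deleted $uv$-edges as $x$-monotone arcs close to the segment $e$, in their original order. This proves $(*)$.
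\end{proof}

\section{Corollaries of the proof}
\label{sec:cor}

\subsection{Caps and cups}

A path is a \emph{cap} if its ends have the same label and all its inner vertices have bigger labels. A \emph{cup} is defined in the same way, with smaller labels on the inner vertices. The infeasible interleaving pairs of~\cite{F16} are exactly our infeasible pairs $(P,Q)$ in which $P$ is a cap and $Q$ is a cup. The next statement is therefore~\cite[Theorem 3.1]{F16}. Its hypothesis on the labels is arranged there by subdividing edges.

\begin{corollary}
Suppose that the labels of adjacent vertices differ by at most one. Then $\mathcal{E}$ contains an $x$-bounded embedding if and only if it has no trapped vertex and no infeasible pair formed by a cap and a cup.
\end{corollary}

\begin{proof}
By Observations~\ref{obs:necessary} and~\ref{obs:obstructions} and Theorem~\ref{thm:char}, it suffices to shorten an arbitrary infeasible pair $(P,Q)$ to one formed by a cap and a cup. On each side of $P\cap Q$ cut $P$ at the nearest vertex whose label is smaller than $\min(Q)$. Both new ends have the label $\min(Q)-1$, so we obtain a cap $P'$. In the same way, cut $Q$ at the nearest vertices whose labels are bigger than $\max(P')$. We obtain a cup $Q'$, and $(P',Q')$ is infeasible.
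\end{proof}

\subsection{Monotone edges}

Observation~\ref{obs:necessary} does not require the edges to be $x$-monotone, whereas Theorem~\ref{thm:char} produces $x$-monotone edges. Together with Observation~\ref{obs:obstructions} they give~\cite[Lemma 1.1]{F16} in a form that keeps the isotopy class.

\begin{corollary}
Every crossing-free $x$-bounded drawing of a connected graph is isotopic to an $x$-bounded embedding.
\end{corollary}

\subsection{A greedy test}
\label{sec:greedy}

The reduction in the proof of Theorem~\ref{thm:char} can be attempted on any labeled connected plane graph. It can get stuck in three ways: no lowest vertex is incident to the outer face; $L$ is independent and there is no facial link; or there are adjacent lowest vertices, but every such pair encloses a vertex. We have shown that none of this happens if the input is unobstructed. On the other hand, undoing the reduction does not use the absence of obstructions. Hence $\mathcal{E}$ contains an $x$-bounded embedding if and only if the reduction reaches a single vertex, however ties are broken. Polynomial-time tests were previously obtained by a reduction to upward planarity~\cite{ADDF17} and by iterating the derivative~\cite{F16b}.

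\section{Open problems}

Can the test of Section~\ref{sec:greedy} be implemented in linear time? It would also be interesting to know whether merging lowest vertices helps with the extensions of Theorem~\ref{thm:main} to other surfaces and to higher dimensions that are asked for in~\cite{F16}.

\begin{thebibliography}{99}

\bibitem{ADDF17}
P.~Angelini, G.~Da~Lozzo, G.~Di~Battista, and F.~Frati.
Strip planarity testing for embedded planar graphs.
\emph{Algorithmica}, 77:1022--1059, 2017. arXiv:1309.0683.

\bibitem{BBLM94}
P.~Bertolazzi, G.~Di~Battista, G.~Liotta, and C.~Mannino.
Upward drawings of triconnected digraphs.
\emph{Algorithmica}, 12:476--497, 1994.

\bibitem{BR23}
G.~Br\"uckner and I.~Rutter.
An SPQR-tree-like embedding representation for level planarity.
\emph{Journal of Computational Geometry}, 14(1):48--77, 2023. arXiv:2009.12309.

\bibitem{FCE95}
Q.-W.~Feng, R.~F.~Cohen, and P.~Eades.
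Planarity for clustered graphs.
In \emph{Algorithms (ESA 1995)}, LNCS 979, pages 213--226, 1995.

\bibitem{F14}
R.~Fulek.
Toward the Hanani--Tutte theorem for clustered graphs.
arXiv:1410.3022, 2014.

\bibitem{F16}
R.~Fulek.
Bounded embeddings of graphs in the plane.
In \emph{Combinatorial Algorithms (IWOCA 2016)}, LNCS 9843, pages 31--42, 2016.
Statement numbers refer to the full version, arXiv:1610.07144.

\bibitem{F16b}
R.~Fulek.
Embedding graphs into embedded graphs.
arXiv:1608.02087, 2016.

\bibitem{FKMP15}
R.~Fulek, J.~Kyn\v{c}l, I.~Malinovi\'c, and D.~P\'alv\"olgyi.
Clustered planarity testing revisited.
\emph{Electronic Journal of Combinatorics}, 22(4):P4.24, 2015.

\bibitem{FT22}
R.~Fulek and C.~D.~T\'oth.
Atomic embeddability, clustered planarity, and thickenability.
\emph{Journal of the ACM}, 69(2), 2022.

\bibitem{JLM98}
M.~J\"unger, S.~Leipert, and P.~Mutzel.
Level planarity testing in linear time.
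In \emph{Graph Drawing (GD 1998)}, LNCS 1547, pages 224--237, 1998.

\bibitem{M97}
P.~Minc.
Embedding of simplicial arcs into the plane.
\emph{Topology Proceedings}, 22:305--340, 1997.

\bibitem{MT01}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{S03}
M.~Skopenkov.
On approximability by embeddings of cycles in the plane.
\emph{Topology and its Applications}, 134:1--22, 2003. arXiv:0808.1187.

\end{thebibliography}

\end{document}
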